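\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\begin{document}

\begin{center}
{\LARGE Embedding in a perfect code\\[2mm] of subquadratic length}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand\abstractname{}
\begin{abstract}
\begin{center}
Every binary $1$-error-correcting code of length $m$ is a shortening\\
of a $1$-perfect code of length $O(m^{5/3}\log^{8/3}m)$.
\end{center}
\end{abstract}

Given a binary $1$-error-correcting code $C$ of length $m$, we will find a $1$-perfect code of length $n=O(m^{5/3}\log^{8/3}m)$ whose codewords ending in $n-m$ zeroes are exactly the words of $C$ padded with zeroes. Avgustinovich and Krotov \cite{AK} obtained such a code with $n=2^m-1$ and asked how small $n$ can be. As far as we know, their exponential bound has been the best general one.

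As a special case, every partial Steiner triple system on $m$ points lies in a $1$-perfect code of subquadratic length. A much shorter argument (Remark~\ref{r:quad}) gives $n<4m^2$, and gives linear length for codes whose distance is proportional to $m$. We do not settle whether linear length suffices for all codes.

Notation:
\begin{itemize}
\item A binary word is identified with the set of positions of its ones. The distance between $c$ and $c'$ is $|c\sd c'|$, and words at distance $1$ are \emph{neighbors}. A \emph{$1$-code} is a set of words at mutual distances at least $3$. It is \emph{$1$-perfect} if every word is within distance $1$ of a codeword.
\item A set of even-weight words is an \emph{extended perfect code} if it contains exactly one neighbor of each odd-weight word. Deleting a coordinate from such a code gives a $1$-perfect code.
\item $U$ and $E$ are finite vector spaces over $GF(2)$, with $|U|\ge m+1$. For $X\subset U$, we put $s(X):=\sum_{a\in X}a$, and $\one_X$ is the indicator function of $X$.
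\item We append a parity check to $C$ and label the $m+1$ coordinates by distinct elements of $U$. This turns $C$ into a family $\hat C$ of even-size subsets of $U$ at mutual distances at least $4$.
\item $N:=2|U||E|$. The $N$ coordinates are split into \emph{left blocks} and \emph{right blocks}, each family being indexed by $U$. Inside a block, the coordinates are indexed by $E$. We identify $a\in U$ with coordinate $0$ of the left block $a$. So every subset of $U$ is a word of length $N$.
\item The \emph{pattern} of a word of length $N$ is the pair $(A,Y)$, where $A\subset U$ lists the left blocks and $Y\subset U$ the right blocks in which the word has odd weight. Its \emph{syndrome} $y=(y^L,y^R)\in E^U\times E^U$ records, for each block, the sum of the indexes of the ones in that block. By $[A,Y;M]$ we denote the set of words with pattern $(A,Y)$ and syndrome in $M$.
\item A \emph{line} is a set of $|E|$ syndromes that agree outside one block, the \emph{direction} of the line. An \emph{MDS code} is a set of syndromes meeting each line exactly once.
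\item $H:=\{(A,Y)\mid |A|\text{ and }|Y|\text{ are odd},\ s(A)=s(Y)\}$. This is a coset of the extended Hamming code: a pattern with $|A|+|Y|$ odd differs in one block from exactly one element of $H$.
\item For $\sigma\in U$ and $f:U\to E$,
$$Z(\sigma,f):=\{y\mid y^L_{x+\sigma}+y^R_x=f(x)\text{ for all }x\in U\}.$$
\item A system of \emph{tags} assigns a function $v_c:U\to E$ to every $c\in\hat C$.
\item When $(A,Y)\in H$ is fixed, we put $c_\sigma:=A\sd(Y+\sigma)$ for $\sigma\in U$. This set has even size, and $s(c_\sigma)=\sigma$. Further,
$$\Gamma:=\{\sigma\in U\mid c_\sigma\in\hat C\},\qquad f_\sigma:=v_{c_\sigma}\one_Y\quad(\sigma\in\Gamma).$$
\item For distinct $\sigma,\sigma'\in\Gamma$, we put $\lambda:=\sigma+\sigma'$ and $S:=\{x\in Y\mid x+\lambda\notin Y\}$. A \emph{coset} is a pair $Q=\{x,x+\lambda\}$, and
$$D(Q):=\sum_{x\in Q}\bigl(f_\sigma(x)+f_{\sigma'}(x)\bigr).$$
We say that $\sigma$ and $\sigma'$ are \emph{separated} if $D$ is nonzero on at least two cosets. They are \emph{in conflict} if $D$ takes at most one nonzero value.
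\end{itemize}

Switching components of perfect codes goes back to Vasil'ev \cite{Vas}, and switching in several directions at once to Etzion and Vardy \cite{EV}. The plan of switching one component for each word of $C$ is taken from \cite{AK}. It was carried over to other alphabets and to partitions in \cite{Rom12,KS}, and applied to constant-weight codes in \cite{Rom16}, always with exponential length. The case $n=15$ was examined in \cite{OPP}. We start not from the Hamming code but from a code given by Phelps's product construction \cite{Phelps}, whose MDS ingredients we adapt to $C$. A general embedding theorem for MDS codes is due to Potapov \cite{Pot}. Its alphabet grows exponentially with the length, so we prove a special one (Lemma~\ref{l:mds}). Adding trades with signs so that unwanted terms cancel, as we do there, is familiar from design theory (see, e.g., \cite{Kee}). The function $\tau$ used in Lemma~\ref{l:sep} is the coloring rule of Cole and Vishkin \cite{CV}.

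Three simple facts will be used repeatedly.

\smallskip
(F1) \emph{A line through $y$ whose direction is the left block $x+\sigma$ or the right block $x$ meets $Z(\sigma,f)$ once if $y$ satisfies all the defining equations with indexes other than $x$, and misses it otherwise.} In particular, the outcome does not depend on $f(x)$.

(F2) \emph{If $\sigma\ne\sigma'$ and $Z(\sigma,f)$ meets $Z(\sigma',f')$, then $f$ and $f'$ have the same sum over every coset $\{x,x+\lambda\}$.} Indeed, for a common point $y$, both sums equal $y^L_{x+\sigma}+y^L_{x+\sigma'}+y^R_x+y^R_{x+\lambda}$.

(F3) \emph{For distinct $\sigma,\sigma'\in\Gamma$, the set $c_\sigma\sd c_{\sigma'}$ is the disjoint union of the pairs $\{x+\sigma,x+\sigma'\}$, $x\in S$. The number $|S|$ is odd and at least $3$.} The first claim holds because $c_\sigma\sd c_{\sigma'}=(Y+\sigma)\sd(Y+\sigma')$. The second holds because $Y\setminus S$ is a union of cosets and $2|S|\ge4$.

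\begin{lemma}\label{l:switch}
Assume that for each $(A,Y)\in H$ the sets $Z(\sigma,f_\sigma)$, $\sigma\in\Gamma$, are pairwise disjoint and lie in a common MDS code $M_{A,Y}$. Then some $1$-perfect code $P$ of length $N-1$ satisfies
\begin{equation}\label{eq:emb}
C=\{u\in\{0,1\}^m\mid (u,0^{N-1-m})\in P\}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the $|E|$ neighbors of a word that differ from it in a given block. Their pattern is changed in this block only, and their syndromes run through a line, each point occurring once. Hence
$$P_0:=\bigcup_{(A,Y)\in H}[A,Y;M_{A,Y}]$$
is an extended perfect code. For $c\in\hat C$, $\sigma=s(c)$, and any $Y\subset U$, put
$$K(c,Y):=[\,c\sd(Y+\sigma),\,Y;\,Z(\sigma,v_c\one_Y)\,].$$
Let $K^0(c)$ and $K^1(c)$ be the unions of these sets over all $Y$ of even and of odd size, respectively. By (F1), a word has a neighbor in $K(c,Y)$ through the left block $x+\sigma$ if and only if it has one in $K(c,Y\sd\{x\})$ through the right block $x$, and these neighbors are unique. So every word has equally many neighbors in $K^0(c)$ and in $K^1(c)$.

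If $|Y|$ is odd, then the pattern of $K(c,Y)$ belongs to $H$, and $c=c_\sigma$ for this pattern. By the assumption, the sets $K^1(c)$, $c\in\hat C$, are pairwise disjoint subsets of $P_0$. Therefore the integer function
$$\one_{P_0}+\sum_{c\in\hat C}\bigl(\one_{K^0(c)}-\one_{K^1(c)}\bigr)$$
is nonnegative. It is supported on even-weight words and sums to $1$ over the neighbors of each odd-weight word. So it is the indicator of an extended perfect code $\hat P$.

A word $w\subset U$ has pattern $(w,\emptyset)$ and zero syndrome. It lies in none of the sets $P_0$, $K^1(c)$, and it lies in $K^0(c)$ exactly when $w=c$. Thus the words of $\hat P$ contained in $U$ form $\hat C$. To get $P$, delete the coordinate of the parity check and put the $m$ coordinates of $C$ first.
\end{proof}

The next lemma supplies the MDS codes, provided that conflicts are rare.

\begin{lemma}\label{l:mds}
Let $E=E_1\oplus E_2\oplus\langle b\rangle\oplus\langle b'\rangle$ with $b,b'\ne0$, and let the tags take values in $E_1$. Fix $(A,Y)\in H$. Assume that any two elements of $\Gamma$ are separated, that each is in conflict with at most $\Delta$ others, and that $|E_2|^2>448\Delta$. Then the sets $Z(\sigma,f_\sigma)$, $\sigma\in\Gamma$, are pairwise disjoint and lie in a common MDS code.
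\end{lemma}

\begin{proof}
Disjointness follows from (F2). For every pair $\sigma,\sigma'$ in conflict such that $D$ is nonzero on at least three cosets, fix three such cosets $Q_1,Q_2,Q_3$. We need functions $\theta_\sigma:U\to E_2$, $\sigma\in\Gamma$, with the following property for all these pairs:

\smallskip
(*) \emph{whenever $x_i,x'_i\in Q_i$, the three sums $\theta_\sigma(x_i)+\theta_{\sigma'}(x'_i)$, $i=1,2,3$, include two different nonzero values.}
\smallskip

\noindent
We choose the functions one at a time, uniformly at random. For one earlier $\sigma'$ and one of the $64$ choices of the $x_i,x_i'$, the three sums are independent and uniform. They violate (*) with probability at most $7/|E_2|^2$. Since $64\cdot7\Delta<|E_2|^2$, a suitable $\theta_\sigma$ exists at every step.

Put $\eta_\sigma:=\sum_x f_\sigma(x)$ and $g_\sigma(x):=b'+\eta_\sigma+\theta_\sigma(x)$. For $T\subset U$ of odd size, put
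$$f_{\sigma,T}:=f_\sigma+g_\sigma\one_T,\qquad
h_{\sigma,T}:=b+\sum_x f_{\sigma,T}(x)=b+b'+\sum_{x\in T}\theta_\sigma(x).$$
For any $f,g:U\to E$, the integer function
$$\Phi(\sigma,f,g):=\sum_{R\subset U}(-1)^{|R|}\,\one_{Z(\sigma,f+g\one_R)}$$
sums to zero on every line, because by (F1) the terms $R$ and $R\sd\{x\}$ cancel there for the appropriate $x$. Let $L$ be the MDS code of all syndromes whose entries add up to $b$. Regarding $h_{\sigma,T}$ as a constant function, define
$$\mu:=\one_L+\sum_{\sigma\in\Gamma}\Bigl(\Phi(\sigma,f_\sigma,g_\sigma)+\sum_{|T|\text{ odd}}\Phi(\sigma,f_{\sigma,T},h_{\sigma,T})\Bigr).$$
Then $\mu$ sums to $1$ on every line. The negative terms of $\Phi(\sigma,f_\sigma,g_\sigma)$ cancel with the terms $R=\emptyset$ of the inner sum. The remaining negative terms correspond to the sets
\begin{equation}\label{eq:neg}
Z(\sigma,f_{\sigma,T}+h_{\sigma,T}\one_R),\qquad \sigma\in\Gamma,\quad |T|\text{ and }|R|\text{ odd}.
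\end{equation}
These sets lie in $L$, by the choice of $h_{\sigma,T}$. If they are pairwise disjoint, then $\mu\ge\sum_\sigma\one_{Z(\sigma,f_\sigma)}\ge0$, and so $\mu$ is the indicator of the required MDS code.

Suppose that the sets (\ref{eq:neg}) for $(\sigma,T,R)$ and $(\sigma',T',R')$ meet. Write $h=h_{\sigma,T}$ and $h'=h_{\sigma',T'}$, and note that $h+h'\in E_2$. If $\sigma=\sigma'$, then the two defining functions coincide. Their $b$-components give $R=R'$, and then their $b'$-components give $T=T'$.

If $\sigma\ne\sigma'$, then by (F2) every coset $Q$ satisfies
$$D(Q)+\sum_{x\in T\cap Q}g_\sigma(x)+\sum_{x\in T'\cap Q}g_{\sigma'}(x)+|R\cap Q|\,h+|R'\cap Q|\,h'=0.$$
The $b$-component shows that $|R\cap Q|\equiv|R'\cap Q|\pmod 2$, so the last two terms add up to $0$ or $h+h'$. The $b'$-component then gives $|T\cap Q|\equiv|T'\cap Q|\pmod 2$, and the $E_1$-component gives
$$D(Q)=|T\cap Q|\,(\eta_\sigma+\eta_{\sigma'}).$$
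Thus $\sigma$ and $\sigma'$ are in conflict. As they are separated, $\eta_\sigma\ne\eta_{\sigma'}$, and $D$ is nonzero exactly on the cosets with $|T\cap Q|=1$. The number of these cosets is odd and at least $2$, hence at least $3$. On each of them, $T\cap Q=\{x\}$ and $T'\cap Q=\{x'\}$ for some $x,x'$, and the $E_2$-component gives $\theta_\sigma(x)+\theta_{\sigma'}(x')\in\{0,h+h'\}$. This contradicts (*).
\end{proof}

It remains to find tags with values in a small space. Let $r\ge9$, $q:=2^r$, and $F:=GF(q)$. We fix a basis of $F$ over $GF(2)$ and read the elements of $F$ as strings of $r$ bits. Write $F=F_0\oplus F_1$, where $F_0$ and $F_1$ are $GF(2)$-subspaces and $2r<|F_0|\le4r$. In Lemmas~\ref{l:sep}--\ref{l:tags} we take
$$U:=F\times F_1\times F$$
and denote the components of $x\in U$ by $x_0,x_1,x_2$.

Choose $2r$ distinct nonzero elements $\tau_{i,\varepsilon}\in F_0$, where $1\le i\le r$ and $\varepsilon\in\{0,1\}$. For distinct $u,u'\in F$, put $\tau(u,u'):=\tau_{i,\varepsilon}$, where $i$ is the first position in which $u$ and $u'$ differ and $\varepsilon$ is the $i$th bit of $u$. Put $\tau(u,u):=0$. For $x,a\in U$, $c\in\hat C$, and $\sigma=s(c)$, define
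$$\psi_x(a):=a_2+x_0a_0,\qquad
\omega_x(c):=\sigma_1+x_1\sigma_0+\sum_{a\in c}\tau\bigl(\psi_x(x+\sigma),\psi_x(a)\bigr)\,a_0 .$$
Fix $(A,Y)\in H$ and substitute $c_\sigma=A\sd(Y+\sigma)$. Since $\psi_x$ is additive, we get
\begin{equation}\label{eq:omega}
\omega_x(c_\sigma)=\sigma_1+z_x(t)\,\sigma_0+\kappa_x(t),\qquad t=\psi_x(\sigma),
\end{equation}
where
\begin{align*}
z_x(t)&:=x_1+\sum_{x'\in Y}\tau\bigl(\psi_x(x)+t,\psi_x(x')+t\bigr),\\
\kappa_x(t)&:=\sum_{a\in A}\tau\bigl(\psi_x(x)+t,\psi_x(a)\bigr)a_0+\sum_{x'\in Y}\tau\bigl(\psi_x(x)+t,\psi_x(x')+t\bigr)x'_0 .
\end{align*}
The functions $z_x$ and $\kappa_x$ do not depend on $\sigma$.

The saving over the quadratic bound comes from the following lemma.

\begin{lemma}\label{l:sep}
Let $(A,Y)\in H$, and let $\sigma,\sigma'\in\Gamma$ be distinct. Then at least two elements $x\in S$ satisfy
$\bigl(\psi_x(\sigma),\omega_x(c_\sigma)\bigr)\ne\bigl(\psi_x(\sigma'),\omega_x(c_{\sigma'})\bigr)$.
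\end{lemma}

\begin{proof}
Let $B$ be the set of those $x\in S$ for which the two pairs are equal, and suppose that $|S\setminus B|\le1$. Then $|B|\ge2$ by (F3). By (\ref{eq:omega}), each $x\in B$ satisfies
$$\lambda_2=x_0\lambda_0,\qquad \lambda_1=z_x(\psi_x(\sigma))\,\lambda_0 .$$
Since $\lambda\ne0$, we have $\lambda_0\ne0$. So all $x\in B$ have the same $x_0$, and hence the same map $\psi:=\psi_x$, which vanishes at $\lambda$. They also have the same value $z_x(t)$, where $t=\psi(\sigma)$.

Put $u(x):=\psi(x)+t$. The $F_1$-component of $z_x(t)$ is $x_1$. So the elements of $B$ differ only in $x_2$, and $u$ is injective on $B$. The set $Y\setminus S$ consists of cosets, and $u$ is constant on each coset. Hence the $F_0$-component of $z_x(t)$ equals
\begin{equation}\label{eq:state}
\sum_{x'\in S}\tau\bigl(u(x),u(x')\bigr),
\end{equation}
and this sum is the same for all $x\in B$.

Among the strings $u(x)$, $x\in B$, take two distinct ones, $\alpha$ and $\beta$, with the longest common prefix. Let $i$ be the first position in which they differ. If a string $\gamma$ differs from them before position $i$, then $\tau(\alpha,\gamma)=\tau(\beta,\gamma)$. By maximality, this is the case for the strings of all the other elements of $B$.

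Now add the two sums (\ref{eq:state}) corresponding to $\alpha$ and $\beta$. The result must be zero. The elements of $B$ contribute
$$\tau(\alpha,\beta)+\tau(\beta,\alpha)=\tau_{i,0}+\tau_{i,1}\ne0 .$$
So $S\setminus B$ has an element, and its string $\gamma$ agrees with $\alpha$ and $\beta$ before position $i$. By symmetry, we may assume that $\gamma$ agrees with $\alpha$ in position $i$ as well. Then $\tau(\beta,\gamma)=\tau(\beta,\alpha)$, and the total is $\tau(\alpha,\beta)+\tau(\alpha,\gamma)$. Here the first term is $\tau_{i,0}$ or $\tau_{i,1}$, while the second is $0$ or some $\tau_{j,\varepsilon}$ with $j>i$. The total is nonzero, a contradiction.
\end{proof}

To make conflicts rare, we scramble $\psi$ and $\omega$ and add three more bits. Call a vector \emph{flat} if it is zero, or if it has at least two nonzero entries and all its nonzero entries are equal.

\begin{lemma}\label{l:perm}
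There are permutations $\pi_x$ of $F$, $x\in U$, with the following property. Let $Y\subset U$, $3\le|Y|\le4r$, and $u\in F^Y$. Let $\Pi\subset F^Y$ be an affine $F$-subspace of dimension at most $2$ on which no coordinate is constant. Then the vector $d=\bigl(\pi_x(u_x)+\pi_x(u'_x)\bigr)_{x\in Y}$ is flat for at most $71r^2$ points $u'\in\Pi$.
\end{lemma}

\begin{proof}
Put $\ell:=17r$, so that $\ell\le q/2$. We first show that the permutations can be chosen to satisfy the following:

\smallskip
(**) \emph{if $X\subset U$, $|X|\in\{2,3\}$, and $e\in F^X$, then every affine hyperplane of $F^X$ has fewer than $\ell$ points $w$ for which $\pi_x(w_x)+e_x$ does not depend on $x\in X$.}
\smallskip

\noindent
Take the permutations independent and uniform, and fix $X$, $e$, and a hyperplane. Two distinct points with the stated property differ in every coordinate. Given $\ell$ points that differ pairwise in every coordinate, condition on one of the permutations. For all these points to have the property, each of the other $|X|-1$ permutations must take $\ell$ prescribed values. This has probability at most $(2/q)^{\ell(|X|-1)}$. The hyperplane has at most $q^{\ell(|X|-1)}/\ell!$ subsets of size $\ell$. So the probability of failure is at most $4^\ell/\ell!<2^{-\ell}=q^{-17}$. There are at most $q^{16}+q^{11}$ choices of $X$, $e$, and the hyperplane, and (**) follows.

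Next, any one-dimensional affine subspace $\Lambda\subset F^Y$ has at most $\ell+1$ points $u'$ with flat $d$. To see this, take a coordinate $x$ that is not constant on $\Lambda$. If all the other entries of $d$ vanish identically on $\Lambda$, then only $u'=u$ can give a flat vector. Otherwise, take $x'\ne x$ such that $d_{x'}$ does not vanish identically. Each of $d_x$ and $d_{x'}$ vanishes at no more than one point of $\Lambda$. At the remaining points, flatness implies $d_x=d_{x'}$. Since $\Lambda$ projects injectively onto a hyperplane of $F^{\{x,x'\}}$, there are fewer than $\ell$ such points by (**).

This settles the case $\dim\Pi=1$. Let $\dim\Pi=2$. The points of $\Pi$ at which some $d_x$ vanishes lie in $|Y|$ one-dimensional affine subspaces. At any other point, flatness means that all entries of $d$ are equal. Projecting $\Pi$ injectively to three coordinates, we see from (**) that there are fewer than $\ell$ such points. The total is at most $4r(\ell+1)+\ell\le71r^2$.
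\end{proof}

\begin{lemma}\label{l:bits}
There are functions $\varphi_x:U\to G:=GF(2)^3$, $x\in U$, with the following property. Let $J\subset U$, $|J|=4r$, and $\sigma\in U$. For $\lambda\notin J+J$, put $\delta_x:=\varphi_x(\sigma)+\varphi_x(\sigma+\lambda)$. Call $\lambda$ bad if there is $e\in G$ such that, for each $x\in J$, at least one of $\delta_x$ and $\delta_x+\delta_{x+\lambda}$ lies in $\{0,e\}$. Then fewer than $13r^2$ elements $\lambda$ are bad.
\end{lemma}

\begin{proof}
Take all the values of all the $\varphi_x$ independent and uniform. Fix $J$ and $\sigma$, and condition on all values except $\varphi_x(\sigma+\lambda)$ with $x\in J$ and $\lambda\notin J+J$. For such $x$ and $\lambda$ we have $\lambda\ne0$ and $x+\lambda\notin J$. So the $\delta_{x+\lambda}$ are now fixed, while the $\delta_x$ are independent and uniform. Hence different $\lambda$ are bad independently, each with probability at most $8\,(4/8)^{4r}=8q^{-4}$. As $|U|\le q^3$, the probability that at least $13r^2$ of them are bad is at most $(8/q)^{13r^2}\le2^{-13r^2}$. The number of pairs $(J,\sigma)$ is at most $q^{3(4r+1)}<2^{13r^2}$.
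\end{proof}

We can now define the tags. Put $E_1:=F\times F\times G$ and
\begin{equation}\label{eq:tags}
v_c(x):=\Bigl(\pi_x\bigl(\psi_x(s(c))\bigr),\ \pi_x\bigl(\omega_x(c)\bigr),\ \varphi_x(s(c))\Bigr).
\end{equation}

\begin{lemma}\label{l:tags}
With the tags (\ref{eq:tags}), for every $(A,Y)\in H$, any two elements of $\Gamma$ are separated, and each element is in conflict with at most $5100r^4$ others.
\end{lemma}

\begin{proof}
Different elements $x\in S$ lie in different cosets, and for them
$$D(\{x,x+\lambda\})=v_{c_\sigma}(x)+v_{c_{\sigma'}}(x).$$
So separation follows from Lemma~\ref{l:sep}. Fix $\sigma\in\Gamma$, and let us count the elements $\sigma'$ in conflict with it. By (F3), we may assume that $|Y|\ge3$.

Suppose first that $|Y|\ge4r$, and fix $J\subset Y$ of size $4r$. At most $16r^2$ elements $\sigma'$ have $\lambda\in J+J$. For $x\in J$, the $G$-component of $D(\{x,x+\lambda\})$ is $\delta_x$ if $x+\lambda\notin Y$, and $\delta_x+\delta_{x+\lambda}$ otherwise. So every other $\sigma'$ in conflict with $\sigma$ gives a bad $\lambda$. By Lemma~\ref{l:bits}, the total is at most $29r^2$.

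Now let $|Y|<4r$. At most $16r^2$ elements $\sigma'$ have $\lambda\in Y+Y$. For any other $\sigma'$ in conflict with $\sigma$, we have $S=Y$. Then the vector $\bigl(v_{c_\sigma}(x)+v_{c_{\sigma'}}(x)\bigr)_{x\in Y}$ has at least two nonzero entries, and they are all equal. Hence the vector of its first components and the vector of its second components are both flat.

The vector $(t_x)_{x\in Y}:=(\psi_x(\sigma'))_{x\in Y}$ lies in the subspace
$$\{(\alpha+x_0\beta)_{x\in Y}\mid\alpha,\beta\in F\}.$$
By Lemma~\ref{l:perm}, there are at most $71r^2$ possibilities for it. Once it is fixed, (\ref{eq:omega}) shows that $(\omega_x(c_{\sigma'}))_{x\in Y}$ lies in the affine subspace
$$\{(\alpha+z_x(t_x)\beta+\kappa_x(t_x))_{x\in Y}\mid\alpha,\beta\in F\},$$
which again leaves at most $71r^2$ possibilities. (No coordinate is constant on either subspace, because of the term $\alpha$.) By Lemma~\ref{l:sep}, these two vectors determine $\sigma'\in\Gamma$. The total is at most $16r^2+(71r^2)^2\le5100r^4$.
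\end{proof}

\begin{theorem}
There is an absolute constant $c_0$ such that the following holds. For every $m\ge2$ there is $n\le c_0\,m^{5/3}(\log m)^{8/3}$ such that every $1$-code $C\subset\{0,1\}^m$ has the form
$$C=\{u\in\{0,1\}^m\mid(u,0^{n-m})\in P\}$$
for some $1$-perfect code $P\subset\{0,1\}^n$.
\end{theorem}

\begin{proof}
Let $r\ge9$ be the least integer for which $q=2^r$ satisfies $q^3/(4r)\ge m+1$. Then
$$m+1\le|U|<q^3/(2r).$$
Take for $|E_2|$ a power of two with $1512r^2\le|E_2|<3024r^2$, so that $|E_2|^2>448\cdot5100r^4$. Let $E=E_1\oplus E_2\oplus\langle b\rangle\oplus\langle b'\rangle$, and use the tags (\ref{eq:tags}). By Lemmas~\ref{l:tags} and~\ref{l:mds}, the assumption of Lemma~\ref{l:switch} holds. So the required code exists with $n=N-1$, where
$$N=2|U|\cdot 32q^2|E_2|<10^5q^5r .$$
By the minimality of $r$, either $r=9$ or $q^3<32r(m+1)$. Thus $r=O(\log m)$ and $q^3=O(m\log m)$, which gives the stated bound.
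\end{proof}

\begin{remark}\label{r:quad}
For moderate $m$, it is better to use Lemma~\ref{l:switch} alone, with $E=\{0\}$. Its assumption then says that $|\Gamma|\le1$ for every pattern in $H$. Let $C$ have minimum distance $d$, where $3\le d\le m$. Choose $k$ with $m+1\le2^k\le2m$, and $j\ge1$ with $2^{j+1}\le d+1<2^{j+2}$. Put $U:=GF(2^k)\times GF(2)^{k-j}$. Label the coordinates by points $(u,\rho(u^3))$, where $\rho:GF(2^k)\to GF(2)^{k-j}$ is a linear surjection; the cubes are those of the double-error-correcting BCH code.

For $\alpha\ne0$, the function $u^3+(u+\alpha)^3$ takes each value at most twice. So at most $2^j$ pairs of labels have a given sum. By (F3), two elements of $\Gamma$ would give two words of $\hat C$ at distance at most $2(2^j-1)<d$, which is impossible. Hence (\ref{eq:emb}) holds with
$$N=2^{2k-j+1}\le\min\{4m^2,\ 32m^2/(d+1)\}.$$
In particular, length $4^k-1$ suffices for all $1$-codes of length $2^k-1$, and length $O(m)$ suffices when $d$ is at least a fixed fraction of $m$.
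\end{remark}

\begin{remark}
Better tags alone cannot bring the exponent below $3/2$. Let $|U|=m+1\ge4$, and fix the labeling. Take $(A,Y)\in H$ with $|Y|=3$, so that $Y+Y$ is a subgroup of order $4$. Let $\hat C$ consist of the words $c_\sigma$, with one $\sigma$ from each of the $|U|/4$ classes modulo $Y+Y$. These words are at mutual distance $6$. Any system of tags that separates them must give them different pairs of values at two fixed points of $Y$. Hence $|E|^2\ge|U|/4$, that is, $N\ge(m+1)^{3/2}$.
\end{remark}

Let $n(m)$ be the least length that serves for all $1$-codes of length $m$. In \cite{AK}, the lower bound $n(m)\ge2m+1$ (for $m\ge9$) was derived from the theory of Steiner triple systems. Together with the Theorem, it gives
$$2m+1\le n(m)=O(m^{5/3}\log^{8/3}m).$$
So the growth of $n(m)$ is polynomial, with exponent between $1$ and $5/3$. We have been unable to prove or disprove that $n(m)=O(m)$.

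\begin{thebibliography}{11}
\bibitem{AK} S.~V.~Avgustinovich, D.~S.~Krotov, Embedding in a perfect code, \emph{J. Combin. Des.} 17 (2009), 419--423.
\bibitem{CV} R.~Cole, U.~Vishkin, Deterministic coin tossing with applications to optimal parallel list ranking, \emph{Inform. and Control} 70 (1986), 32--53.
\bibitem{EV} T.~Etzion, A.~Vardy, Perfect binary codes: constructions, properties, and enumeration, \emph{IEEE Trans. Inform. Theory} 40 (1994), 754--763.
\bibitem{Kee} P.~Keevash, The existence of designs, arXiv:1401.3665.
\bibitem{KS} D.~S.~Krotov, E.~V.~Sotnikova, Embedding in $q$-ary $1$-perfect codes and partitions, \emph{Discrete Math.} 338 (2015), 1856--1859.
\bibitem{OPP} P.~R.~J.~\"Osterg{\aa}rd, O.~Pottonen, K.~T.~Phelps, The perfect binary one-error-correcting codes of length 15: Part II---Properties, \emph{IEEE Trans. Inform. Theory} 56 (2010), 2571--2582.
\bibitem{Phelps} K.~T.~Phelps, A general product construction for error correcting codes, \emph{SIAM J. Algebraic Discrete Methods} 5 (1984), 224--228.
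\bibitem{Pot} V.~N.~Potapov, Embedding in MDS codes and Latin cubes, arXiv:2109.14962.
\bibitem{Rom12} A.~M.~Romanov, On the admissible families of components of Hamming codes, \emph{J. Appl. Ind. Math.} 6 (2012), 355--359.
\bibitem{Rom16} A.~M.~Romanov, On the embedding of constant-weight codes into perfect codes, \emph{J. Appl. Ind. Math.} 10 (2016), 556--559.
\bibitem{Vas} Yu.~L.~Vasil'ev, On nongroup close-packed codes (in Russian), \emph{Problemy Kibernetiki} 8 (1962), 337--339.
\end{thebibliography}

\end{document}
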